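\documentclass[12pt,a4paper]{article}
\usepackage{amsfonts,amsmath,amssymb}
\newcommand{\be}{\begin{equation}\label}
\newcommand{\ee}{\end{equation}}
\newcommand{\prt}{\partial}
\newcommand{\bib}{\bibitem}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\begin{center}
{\bf INEVITABLE INTERACTION OF DUPLICONS \\
ON AN ALGEBRAIC NULL WORLD LINE IN COMPLEX SPACE-TIME}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\noindent
{\footnotesize {\bf Abstract.} An observer moving along a null world line in
complex space-time sees $N$ copies of itself, Kassandrov's ``duplicons'', and
interacts with them by exchanging caustic signals. We prove that such exchanges
are unavoidable. There is an absolute constant $N_0$ such that an algebraic
null world line with $N>N_0$, of any genus and with arbitrary singularities, is
free of exchanges if and only if it is a monomial curve, and so an orbit of a
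one-parameter conformal group. For rational world lines the classification is
complete: besides the monomial curves there is exactly one exception, which has
four duplicons. We also count the exchanges and prove that their number is
finite on every regular polynomial world line. On a generic world line of large
degree, closed paths in complex time produce all $N!$ permutations of the
duplicons.

}

\section{Introduction}\label{Introd}

In the {\it algebrodynamics} of Kassandrov~\cite{Kas06}, matter is generated by
a single point charge which moves, as in the construction of Lind and
Newman~\cite{Lind}, along a holomorphic world line $Z(t)$ in complex space-time.
Here $Z$ is a complex $2\times 2$ matrix, and the world line is taken to be
{\it null}, $\det Z'(t)=0$. An elementary observer sits at a point $Z(\lambda)$
of the same line. It perceives the charge at all the roots $\sigma$ of
\be{cone}
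S(\lambda,\sigma):=\det\bigl(Z(\lambda)-Z(\sigma)\bigr)=0 .
\ee
Four roots coincide with $\lambda$, and the remaining $N$ are the
{\it duplicons}. The observer and a duplicon interact when they are joined by a
caustic,
\be{event}
S=0,\qquad \prt_\sigma S=0,\qquad \sigma\ne\lambda .
\ee
We call a solution of (\ref{event}) an {\it event}, and a world line without
events {\it free}.

In~\cite{Kas06} the events are said to form a discrete set, but it is not shown
that this is so, or that any event occurs. The physical interpretation was
developed in~\cite{Kas09}. Later Kassandrov, Khasanov and Markova~\cite{KKM}
derived conservation laws for the roots seen by an {\it external} inertial
observer of a real polynomial world line, and traced their mergings in examples.
To our knowledge, it has remained unknown which world lines make their duplicons
interact. This is the main question of the present paper.

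Throughout, the world line is {\it algebraic}: we regard it as an irreducible
curve in compactified space-time, the quadric $Q\subset\C P^5$. Complex time then
runs over the normalization $X$ of this curve, a compact Riemann surface of
genus $g$. Events at infinity are included; a generic conformal transformation
moves any given event to the finite region. We assume $S\not\equiv0$, since
otherwise there are no duplicons to speak of. Two world lines are
{\it equivalent} if they differ by a conformal transformation from $O(6,\C)$
(this includes $Z\mapsto Z^T$) and by a change of the time parameter. The
{\it monomial} world lines are those equivalent to
\be{monom}
Z(t)=\frac1a\left(\begin{array}{cc}(a-b)t^b & b\,t^{b-a}\\
(a-c)t^c & c\,t^{c-a}\end{array}\right),\qquad
0<a<b<c,\quad \gcd(a,b,c)=1 .
\ee
Each is an orbit of a one-parameter conformal group. Our main result is the
following.

\medskip\noindent
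{\bf (A)} {\it A rational $(g=0)$ null world line is free if and only if it is
monomial or equivalent to
\be{spor}
Z_*(t)=\left(\begin{array}{cc}-t^4 & 2t^2\\
-2t^6-\frac12t^3 & 3t^4+\frac32t\end{array}\right).
\ee
A free null world line of genus $g\ge1$ has $N\le32g+12$, and also $N\le N_0$,
where $N_0$ is an absolute constant. No restriction is placed on the
singularities.}

\medskip
For an instant $P\in X$, let $m_P$ be the number of duplicons which coincide with
the observer at $P$. In section~\ref{twistor} we define {\it primitive} instants;
every instant with nonzero velocity is primitive. Let $E$ be the number of
events, counted with intersection multiplicities.

\medskip\noindent
{\bf (B)} {\it $E$ is finite if $g=0$ and at most one instant is non-primitive.
In particular, it is finite for every polynomial world line whose derivative
$Z'(t)$ vanishes nowhere on $\C$. In any genus, if $E$ is finite and all instants
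are primitive, then
\be{count}
E=2N^2+2Ng-24g-\sum_P m_P^2 .
\ee
If moreover $g=0$ and the world line is not monomial, then $E\ge2N-2$, with
equality attained for each $N\ge2$.}

\medskip\noindent
{\bf (C)} {\it Let the twistor curve of the world line (section~\ref{twistor}) be
given by four generic sections of a line bundle of degree $d\ge2g+7$ on any $X$.
Then $N=2d+2g-6$, and closed paths of the observer in $X$ produce every
permutation of the duplicons. The germ $\sigma(\lambda)$ of a single duplicon
determines the world line, up to equivalence, among all null world lines with
time curve $X$ and at most $N$ duplicons.}

\medskip
Through the Klein correspondence (see, e.g.,~\cite{Bryant}) these are statements
about tangent lines of space curves, and part of the background is classical.
Duplicons correspond to {\it stationary bisecants}. The surface swept out by
these was studied by Ranestad and Sturmfels~\cite{RS}, who state its
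irreducibility for a general smooth curve; (C) sharpens this in large degree.
Events include the tangent lines which meet the curve again. For curves with
ordinary singularities these were counted by Cayley and Salmon~\cite{Salmon},
and (\ref{count}) is a formula of the same kind. Whether their number is finite
is a question of Terracini, treated by Kaji~\cite{Kaji} and by Bolognesi and
Pirola~\cite{BP} for curves all of whose points are primitive
(``locally toric''). The reduction to a monomial model in section~\ref{twistor}
comes from those papers. The use of Margulis' theorem for unramified
correspondences in section~\ref{genus} follows Mochizuki~\cite{Moch}. We know of
no earlier result like (A) for singular curves.

\section{Twistor curve of the charge and the set of duplicons}\label{twistor}

A point $Z$ corresponds to the line $\{(\xi,Z\xi)\}$ in twistor space $\C P^3$,
and two points are null separated when their lines meet. Choose a spinor
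$\xi(t)\neq0$ with $Z'\xi=0$ and put $\gamma=(\xi,Z\xi)$. Then
$\gamma'=(\xi',Z\xi')$, so the line of $Z(t)$ is the tangent $T_t$ to the
{\it twistor curve} $\gamma:X\to\C P^3$. As $S\not\equiv0$, the curve $\gamma$
does not lie in a plane. It is birational onto its image, because the world line
is recovered from that image. Conversely, the tangents of any non-planar curve
form a null world line. Transposition of $Z$ replaces $\gamma$ by the dual curve,
that of its osculating planes $O_t$.

Let $\ell(t)\in\Lambda^2\C^4$ be a nowhere vanishing local Pl\"ucker vector of
$T_t$, and let $r$ be the degree of $\ell:X\to Q$. Up to nonvanishing factors,
\be{pl}
S(\lambda,\sigma)=\ell(\lambda)\wedge\ell(\sigma),
\ee
and we use this as the definition of $S$ on the whole of $X\times X$. Note that
{\it no fixed line meets all the tangents}. Otherwise the projection of $\gamma$
from that line would have zero derivative, and $\gamma$ would be planar.

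Take a local parameter $t$ at an instant $P$. In a suitable basis,
\be{orders}
\gamma=(1,\;t^a+\dots,\;t^b+\dots,\;t^c+\dots),\qquad 0<a<b<c .
\ee
Introduce the {\it gaps} $u=a$, $v=b-a$, $w=c-b$, which are reversed by duality.
We call $P$ {\it primitive} if $\delta=\gcd(u,v,w)$ equals $1$. After removal of
the factor $t^{a-1}$, the coordinates $01,02,03,12,13,23$ of
$\gamma\wedge\gamma'$ have leading terms
\be{lead}
a,\quad b\,t^{b-a},\quad c\,t^{c-a},\quad (b-a)t^b,\quad (c-a)t^c,\quad
(c-b)t^{b+c-a}.
\ee
Hence the world line is {\it stationary} at $P$, that is $\ell'\parallel\ell$,
exactly when $v\ge2$. In particular, non-primitive instants are stationary.

We can now read off the meaning of (\ref{event}). If $\sigma$ is stationary,
then every $\lambda\ne\sigma$ with $S=0$ gives an event. If it is not, then by
(\ref{lead}) the vectors $\ell(\sigma),\ell'(\sigma)$ span the pencil of lines
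through $\gamma(\sigma)$ in the plane $O_\sigma$. An event then means that
\be{chir}
\gamma(\sigma)\in T_\lambda\qquad\mbox{or}\qquad T_\lambda\subset O_\sigma .
\ee

Inserting (\ref{lead}) into (\ref{pl}), we find that the lowest homogeneous part
of $S$ at $(P,P)$ is $\lambda^\rho\Phi(\sigma/\lambda)$, where $\rho=u+2v+w$ and
\be{Phi}
\begin{array}{rcl}
\Phi(\zeta)&=&uw\,(\zeta^\rho+1)-(u+v)(v+w)\,(\zeta^{u+v+w}+\zeta^v)\\[2pt]
&&{}+v(u+v+w)\,(\zeta^{u+v}+\zeta^{v+w}).
\end{array}
\ee
For the curve $(1,t^a,t^b,t^c)$, which is the twistor curve of (\ref{monom}),
this lowest part is the whole of $S$. At an {\it ordinary} instant, $u=v=w=1$, we
get $\Phi=(\zeta-1)^4$.

We claim that {\it the $\delta$-th roots of unity are roots of $\Phi$ of
multiplicity exactly four, and all other roots are simple}. Since
$\Phi(\zeta)=\delta^2\Phi_0(\zeta^\delta)$, where $\Phi_0$ belongs to the gaps
divided by $\delta$, it suffices to take $\delta=1$. Every $t\ne0,\infty$ is
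ordinary for $(1,t^a,t^b,t^c)$, by Vandermonde's determinant. So the root
$\zeta=1$ is exactly fourfold, and a multiple root $\zeta\ne1$ would give an
event $(1,\zeta)$ obeying (\ref{chir}).

Write $(a_0,\dots,a_3)=(0,a,b,c)$. The line $T_1$ is spanned by $(1,1,1,1)$ and
$(a_i)$, and the plane $O_\zeta$ has coordinates
$\zeta^{-a_i}/\prod_{j\ne i}(a_i-a_j)$. By Lagrange interpolation, the two cases
of (\ref{chir}) therefore say that for some $q\in\C$ and one choice of sign
\[
\zeta^{\pm x}=1+qx\qquad\mbox{for } x=0,a,b,c .
\]
The real function $|\zeta|^{\pm2x}-|1+qx|^2$ then has four zeros. By Rolle's
theorem its third derivative has a zero, which forces $|\zeta|=1$. The quadratic
$|1+qx|^2-1$ now has four zeros, so $q=0$. Thus $\zeta^a=\zeta^b=\zeta^c=1$ and
$\zeta=1$. This proves the claim.

Let $\Delta$ be the diagonal of $X\times X$, and let $F_1,F_2$ be the numerical
classes of the fibres. The duplicons form the symmetric effective divisor
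\be{D}
D=\mathrm{div}\,S-4\Delta\equiv r(F_1+F_2)-4\Delta .
\ee
It contains neither $\Delta$ nor a fibre, and has degree $N=r-4$ over each
factor. At $(P,P)$ it has multiplicity $m_P=\rho-4$. Its tangents there have
slopes $\sigma/\lambda$ equal to the roots of
\[
\Psi_P(\zeta)=\Phi(\zeta)/(\zeta-1)^4\in\mathbb{Z}[\zeta],
\]
and none of the slopes is $0$, $1$ or $\infty$. So $m_P$ is also the local
intersection number of $D$ with $\Delta$ and with either fibre. Since
$\Delta^2=2-2g$, we obtain
\be{mass}
\sum_P m_P=D\cdot\Delta=2N+8g,\qquad 0\le m_P\le N .
\ee
Here $m_P=0$ exactly at the ordinary instants, and $m_P=N$ exactly when no other
instant is null separated from $P$. At a primitive instant, $D$ consists of $m_P$
smooth branches with distinct tangents.

Let us also note that {\it a rational world line with at most two non-ordinary
instants is monomial}. Put these instants among $0,\infty$ and write $\gamma$ by
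polynomials without common zeros. Let $a_0<\dots<a_3$ be the orders at $t=0$, and
$d_0<\dots<d_3$ the degrees, which occur in the span of these polynomials. The
Wronskian has order $\sum a_i-6$ at $0$, has degree $\sum d_i-6$, and has no
other zeros. Hence $\sum a_i=\sum d_i$. By counting dimensions, the span contains
for each $i$ a nonzero polynomial of order $\ge a_i$ and degree $\le d_i$. It
follows that $a_i\le d_i$, so $a_i=d_i$, and that polynomial is a multiple of
$t^{a_i}$.

\section{Finiteness and number of the events}\label{number}

Let us prove (B). The events are the points of $D\setminus\Delta$ at which the
fibre $\lambda=\mathrm{const}$ meets $D$ multiply. They are finite in number
exactly when $D$ has no multiple component.

Let $g=0$, and suppose that $C$ is a multiple component, of bidegree
$(n_1,n_2)$ with $n_1,n_2>0$. It cannot pass through $(P,P)$ for primitive $P$,
since the tangents of $D$ there are distinct. If there is at most one
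non-primitive instant, $C$ meets $\Delta$ in at most one point, where it is not
tangent to $\Delta$. Then $C\cdot\Delta$ is the multiplicity of $C$ at that
point, which is at most $n_1$. But $C\cdot\Delta=n_1+n_2$, a contradiction.

A polynomial world line with nowhere vanishing $Z'$ is parametrized
birationally. Otherwise, by L\"uroth's theorem, it would factor through a
polynomial of degree $>1$, which has a critical point. All its finite instants
are non-stationary, hence primitive, and the argument just given applies.

Now let $g$ be arbitrary, $D$ reduced and all instants primitive. Let $f$ be a
local equation of $D$. On $D$ the derivative $\prt_\sigma f$ is a section of
${\cal O}(D)$ twisted by the canonical bundle of the second factor. By (\ref{D}),
its total number of zeros is
\[
D^2+N(2g-2)=2N^2-32g+N(2g-2).
\]
The point $(P,P)$, with its $m_P$ smooth transversal branches, accounts for
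$m_P(m_P-1)$ of them. Subtracting these and using (\ref{mass}), we get
(\ref{count}).

For $g=0$ we have $\sum m_P=2N$ and $E=2N^2-\sum m_P^2$. A non-monomial world
line has at least three nonzero $m_P$, none exceeding $N$. Then
$\sum m_P^2\le N^2+(N-1)^2+1$, that is, $E\ge2N-2$. Equality holds for
\[
\gamma=(1,\;t,\;t^2,\;t^{N+2}+t^{N+3}),\qquad N\ge2 .
\]
Indeed, here $r=N+4$, and the gaps are $(1,1,N)$ at $0$ and $(N+1,1,1)$ at
$\infty$. So $m_0=N-1$, $m_\infty=N$, and by (\ref{mass}) one further instant has
$m_P=1$. This completes the proof of (B).

\section{Rational world lines free of interaction}\label{rational}

We begin with a remark valid in every genus. Let the world line be free, and let
$\Sigma$ be the finite set of its non-primitive instants. These are stationary,
and {\it a stationary instant of a free world line has $m_P=N$}, since any other
instant null separated from it would give an event. So the only point of $D$ with
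a coordinate $P\in\Sigma$ is $(P,P)$. The divisor $D$ is reduced. Away from
$\Delta$, both derivatives $\prt_\sigma S$ and $\prt_\lambda S$ are nonzero on
$D$, by symmetry. At the primitive points of $\Delta$, all branches are smooth
with finite nonzero slopes. Consequently,
\be{etale}
\parbox{0.82\textwidth}{\it $D$ is smooth away from $\Delta$, and over
$Y=X\setminus\Sigma$ both projections of its normalization are finite unramified
coverings of $Y$.}
\ee

Now let $g=0$. If $N=0$, all instants are ordinary and the world line is
monomial, so let $N>0$. If two instants have $m_P=N$, then by (\ref{mass}) all
the others are ordinary, and again the world line is monomial. This happens when
$\Sigma$ has at least two points. It also happens when $\Sigma$ is empty, because
then (\ref{count}) and (\ref{mass}) give $\sum m_P(N-m_P)=0$.

There remains the case $\Sigma=\{\infty\}$, $Y=\C$. As $\C$ is simply connected,
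(\ref{etale}) shows that $D$ consists of $N$ distinct lines
$\sigma=\zeta\lambda+\eta$. Their slopes are the roots of the palindromic
polynomial $\Psi_\infty$, with multiplicities. Take $\zeta_0\ne1$ with
$\zeta_0^\delta=1$. It is a fourfold root, so four of the lines are parallel,
with slope $\zeta_0$. A line of another slope would cross them in four distinct
points, at most one of them on $\Delta$, contrary to (\ref{etale}). Hence
\[
N=4,\qquad \delta=2,\qquad \zeta_0=-1,
\]
and $u+2v+w=8$ forces the gaps $(2,2,2)$ at infinity.

The four lines $\lambda+\sigma=\eta_i$ meet $\Delta$ at four finite instants
$\eta_i/2$, each with $m_P=1$. Such an instant is a {\it cusp}, with gaps
$(2,1,1)$, or a {\it stall}, with gaps $(1,1,2)$. Let $j$ be the number of cusps
and $d$ the degree of $\gamma$. Counting the zeros of the Wronskian gives
\[
4d-12=\sum_P(a+b+c-6)=6+3j+(4-j).
\]
So $j=1$ or $j=3$. Duality exchanges cusps and stalls, and we may assume $j=1$,
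$d=6$. Since $c=6=d$ at infinity, the coordinates of $\gamma$ can be taken to be
polynomials of degrees $0,2,4,6$. With the cusp placed at $t=0$, a change of
basis gives
\be{normal}
\gamma=(1,\;t^2,\;t^4+At^3,\;t^6+Bt^5+Ct^3).
\ee
The three nonzero $\eta_i$ are the duplicons seen from $\lambda=0$. Up to a
constant factor,
\[
S(0,\sigma)=\sigma^5\,p(\sigma),\qquad
p(\sigma)=2\sigma^3+(3A+B)\sigma^2+2AB\sigma-C .
\]
The three stalls $\eta_i/2$ are the nonzero roots of the Wronskian of
(\ref{normal}), which equals
\[
2t^3\bigl(384t^3+(216A+120B)t^2+90ABt-24C\bigr).
\]
The cubic in brackets must therefore be
\[
24\,p(2t)=384t^3+(288A+96B)t^2+96ABt-24C .
\]
This gives $B=3A$ and $AB=0$, so $A=B=0$. Also $C\ne0$, since $p(0)\neq0$, and
rescaling $t$ makes $C=1$. We have arrived at $\gamma=(1,t^2,t^4,t^6+t^3)$, which
is the twistor curve of (\ref{spor}).

Conversely, for (\ref{spor}) one has
\[
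\det\bigl(Z_*(\lambda)-Z_*(\sigma)\bigr)=
\tfrac12(\lambda-\sigma)^4(\lambda+\sigma)\bigl(2(\lambda+\sigma)^3-1\bigr),
\]
and $r=8$. Thus $D$ consists of four distinct parallel lines, which meet only at
$(\infty,\infty)$, and there are no events. For a monomial world line, $D$
consists of the distinct lines $\sigma=\zeta\lambda$ with $\Psi_0(\zeta)=0$.
They meet only at $(0,0)$ and $(\infty,\infty)$, so again there are no events.
This proves (A) for $g=0$.

\section{Higher genus and the arithmetic of free duplicons}\label{genus}

Let the world line be free and $g\ge1$. First we show that {\it all its instants
are primitive}. If $\Sigma$ is not empty, then $Y$ carries a complete hyperbolic
metric. By (\ref{etale}), its pull-backs under the two projections are both the
complete hyperbolic metric of the covering surface, and so coincide. Near
$P\in\Sigma$ choose the parameter $t$ in which the metric is
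$|dt|/(|t|\ln|t|^{-1})$. On a branch of $D$ through $(P,P)$ with slope $\zeta$,
the function $\ln\sigma$ is then a M\"obius function of $\ln\lambda$. Moreover,
$\ln\sigma-\ln\lambda\to\ln\zeta$ as $\lambda\to0$. Therefore
$\sigma=\zeta\lambda$ exactly. The reduced curve $D$ thus has only simple
tangents at $(P,P)$, whereas $\Psi_P$ has a fourfold root. This contradiction
shows that $\Sigma$ is empty.

Formula (\ref{count}) now applies with $E=0$:
\be{square}
\sum m_P^2=2N^2+2Ng-24g .
\ee
On the other hand, (\ref{mass}) implies $\sum m_P^2\le2N^2+64g^2$. For $8g\le N$
this follows by convexity, and for $8g>N$ from $\sum m_P^2\le N(2N+8g)$.
Comparison with (\ref{square}) gives
\be{linear}
N\le32g+12 .
\ee
It remains to bound $N$ independently of $g$. By (\ref{linear}) we may assume
$g\ge2$.

Write $X={\bf H}/\Gamma$, where ${\bf H}$ is the hyperbolic plane and
$\Gamma\subset PSL(2,\mathbb{R})$ is torsion-free. By (\ref{etale}), each branch
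of $D$ lifts to the graph of an element of $PSL(2,\mathbb{R})$. The set
${\cal G}$ of all these elements satisfies
${\cal G}=\Gamma{\cal G}\Gamma={\cal G}^{-1}$ and consists of $N$ cosets of
$\Gamma$. Hence the group $\Lambda$ generated by $\Gamma$ and ${\cal G}$ lies in
the commensurator of $\Gamma$. If $\tau_P\in{\bf H}$ lies over $P$, the branches
through $(P,P)$ lift to elements fixing $\tau_P$. Thus {\it the roots of $\Psi_P$
are the multipliers of $m_P$ distinct nontrivial rotations about $\tau_P$, all
belonging to $\Lambda$}. In particular, they all have modulus one. There are two
cases.

Suppose first that $\Lambda$ {\it is discrete}. Then all these multipliers are
roots of unity, so the monic rational polynomial $\Phi/(uw)$ has integer
coefficients. If $v=1$, the coefficient of $\zeta$ in (\ref{Phi}) shows that $uw$
divides $(u+1)(w+1)$, hence divides $u+w+1$. The only solutions, up to order, are
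$(u,w)=(1,1),(1,2),(2,3)$, and they have $m_P=u+w-2\le3$. If $v\ge2$, then
$m_P=N$. So {\it every instant has $m_P\le3$ or $m_P=N$}. Let $k$ be the number
of instants with $m_P=N$.

Consider the map $\pi:X\to{\bf H}/\Lambda$, and let $n$ be its degree. The
observer and its $N$ duplicons lie in one fibre of $\pi$, so $n\ge N+1$. The
ramification index at $P$ is the order of the stabilizer of $\tau_P$ in
$\Lambda$, and is at least $m_P+1$. If $m_P=N$, every element of ${\cal G}$
preserves the set $\Gamma\tau_P$. Then $\Lambda$ preserves it too, and $\pi$ is
totally ramified at $P$. The Riemann--Hurwitz formula and (\ref{mass}) give
\[
2g-2\ \ge\ -2n+k(n-1)+(2N+8g-kN),
\]
that is, $6g\le(2-k)(n-1-N)$. Hence $k\le1$. For $N\ge3$ it follows that
$\sum m_P^2\le N^2+3(N+8g)$, and (\ref{square}) yields
\[
N(N-3)\le2g\,(24-N).
\]
So in the discrete case $N\le23$.

Suppose now that $\Lambda$ {\it is not discrete}. We use three known facts.
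\begin{enumerate}
\item A lattice in $PSL(2,\mathbb{R})$ with non-discrete commensurator is
arithmetic (Margulis~\cite{Margulis}). It therefore comes from a quaternion
algebra over a totally real field $K$.
\item Each element of its commensurator is represented by an invertible element
of that algebra (Borel~\cite{Borel}; see also~\cite{MR}). In particular,
$\mathrm{tr}^2/\det$ of such an element lies in $K$.
\item The degree $\nu=[K:\mathbb{Q}]$ of an arithmetic lattice of covolume $x$
satisfies $\nu\le c_1\ln x+c_2$, with absolute constants $c_1,c_2$
(\cite[section 3]{BGLS}, based on~\cite{CF}).
\end{enumerate}
The covolume of $\Gamma$ is $4\pi(g-1)$. The world line has degree $r=N+4$, so
$g\le(r-1)(r-2)/2$. Consequently $\nu=O(\ln(N+4))$, with an absolute implied
constant.

A rotation with multiplier $\zeta$ has $\mathrm{tr}^2/\det=\zeta+\zeta^{-1}+2$.
So every root of $\Psi_P$ has degree at most $2\nu$ over $\mathbb{Q}$. Split
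$\Psi_P$ into irreducible factors in $\mathbb{Z}[\zeta]$; those of positive
degree are distinct, because $P$ is primitive. The leading coefficient of
$\Psi_P$ is $uw\le(m_P+2)^2\le(N+2)^2$. Hence at most $2\log_2(N+2)$ factors have
leading coefficient other than $\pm1$. The remaining factors have all their roots
on the unit circle, and are cyclotomic by Kronecker's theorem. The cyclotomic
polynomial of index $s$ has degree at least $\sqrt{s/2}$, so there are at most
$8\nu^2$ of these. Altogether, for every $P$,
\be{upper}
m_P\le2\nu\bigl(2\log_2(N+2)+8\nu^2\bigr)=O\bigl(\ln^3(N+4)\bigr).
\ee
But (\ref{mass}) and (\ref{square}) show that
\be{lower}
\max_P m_P\ \ge\ \frac{\sum m_P^2}{\sum m_P}
=\frac{N^2+(N-12)g}{N+4g}\ \ge\ \frac{N-12}{4}.
\ee
Inequalities (\ref{upper}) and (\ref{lower}) are incompatible once $N$ exceeds an
absolute constant. This completes the proof of (A).

Notice that free world lines of positive genus do exist. A smooth elliptic
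quartic has $r=8$, $N=4$, and lies on four quadric cones (see~\cite{RS}). Each
cone defines an involution $t\mapsto\eta_i-t$ of the curve, and the tangents at
corresponding points lie in one tangent plane of the cone. So $D$ is the union of
four disjoint graphs.

\section{Closed paths in complex time and identity of duplicons}\label{identity}

We turn to (C). Let $\gamma$ be given by four generic sections of a line bundle
of degree $d\ge2g+7$. By the Riemann--Roch theorem, the jets of $\gamma$ along
any effective divisor of degree at most $8$ can be prescribed arbitrarily. Hence
a condition on such jets at $s$ distinct variable points is nowhere satisfied by
the generic $\gamma$, provided its codimension exceeds $s$.

Linear dependence of $\gamma,\gamma',\gamma''$ has codimension two, and so has a
double zero of the Wronskian. So the generic $\gamma$, which is an embedding, has
only ordinary instants and stalls. Thus $r=2d+2g-2$, $N=2d+2g-6$ and $m_P\le1$.
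At its points on $\Delta$ the curve $D$ is smooth and unramified.

For $\lambda\ne\sigma$, let $y(\sigma)$ be the image of $\gamma(\sigma)$ in the
quotient of $\C^4$ by the span of $\gamma(\lambda),\gamma'(\lambda)$. Up to a
nonzero factor,
\[
S=y\wedge y',\qquad \prt_\sigma S=y\wedge y'',\qquad
\prt^2_\sigma S=y\wedge y'''+y'\wedge y'' .
\]
The event condition has two components, each of codimension two: $y=0$, and
$y',y''\parallel y$. On neither does $\prt_\sigma^2S$ vanish identically. The same
holds for
$\prt_\lambda S=\gamma(\lambda)\wedge\gamma''(\lambda)\wedge\gamma(\sigma)
\wedge\gamma'(\sigma)$, since $\gamma''(\lambda)$ is arbitrary and neither
component forces $\gamma(\lambda)\in T_\sigma$. So a triple root and a singular
point of $D$ are conditions of codimension three at two points, on jets of total
length $6$. Two events with the same $\lambda$ form a condition of codimension
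four at three points, on jets of total length $2+3+3=8$. None of these occurs.
Therefore {\it $D$ is smooth, and a small circuit of the observer around the
instant of an event transposes exactly two duplicons}.

The class $\theta=(g+1)(F_1+F_2)-\Delta$ is the pull-back of the theta divisor
under the sum map from $X\times X$ to the Jacobian (it is zero for $g=0$). So it
is nef, and
\[
D\equiv(2d-2g-6)(F_1+F_2)+4\theta
\]
is ample. By the Lefschetz theorem $D$ is connected, and
$\pi_1(D)\to\pi_1(X\times X)\to\pi_1(X)$ is surjective.

Let $G_0$ be the normal subgroup of the monodromy group generated by the
transpositions just described and their conjugates. Its orbits define an
intermediate covering $D\to X'\to X$, with $X'\to X$ connected and unramified.
Surjectivity on fundamental groups forces $X'=X$. So $G_0$ is transitive and
generated by transpositions, and is the full symmetric group.

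Finally, let another null world line, with the same $X$ and at most $N$
duplicons, share a germ $\sigma(\lambda)$ with this one. Since $D$ is
irreducible, the two divisors of duplicons coincide. Restricting to a fibre
identifies the two line bundles of which $\ell$ and $\tilde\ell$ are sections,
and after a constant rescaling
\[
\tilde\ell(\lambda)\wedge\tilde\ell(\sigma)=\ell(\lambda)\wedge\ell(\sigma).
\]
The form $\wedge$ is nondegenerate on the span of each of the two curves. Indeed,
a nonzero vector of the radical would be isotropic, and would represent a line
meeting all the tangents. Hence $\ell(t)\mapsto\tilde\ell(t)$ defines a linear
isometry of the spans. By Witt's theorem it extends to an element of $O(6,\C)$.
This proves (C).

Thus the duplicons of a generic world line are identical in a precise sense: a
closed ``evolutionary curve'' of~\cite{Kas06} can relabel them arbitrarily. Some
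questions are left unanswered here. We have not computed $N_0$, nor listed the
free world lines of positive genus, whose degree and genus are bounded by (A).
We have proved finiteness of the set of events only in the cases covered by (B)
and (C), and we have not treated transcendental world lines.

\end{document}
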